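\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title[Overlapping pseudo-edge unfoldings]{A short construction of convex polyhedra with overlapping pseudo-edge unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 56$ we construct a convex polyhedron with $n$ vertices and a pseudo-edge graph all of whose spanning trees yield overlapping unfoldings. The case $n=340$ is a theorem of Barvinok and Ghomi, which builds on work of Tarasov. Our proof rests on a subdivision of a triangle with $13$ interior vertices, and is checked by hand from the coordinates of eight points. It needs no existence theorem for surfaces of prescribed curvature.
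\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex polyhedron} $K$ is the boundary of a $3$-dimensional convex polytope in $\R^3$. Following Barvinok and Ghomi \cite{bg}, we call a $3$-connected graph $E$ embedded in $K$ a \emph{pseudo-edge graph} if its vertices are exactly those of $K$, its edges are shortest paths in $K$, and all angles of its faces are less than $\pi$. When $K$ is cut open along a spanning tree of $E$, the resulting disk can be laid out in the plane face by face. This map, which is unique up to congruence, is the \emph{unfolding} given by the tree. If some spanning tree gives an injective unfolding, then $K$ is \emph{unfoldable} with respect to $E$. We prove:

\begin{thm}\label{thm:main}
For every $n\geq 56$, and in particular for $n=340$, there is a convex polyhedron $K$ with exactly $n$ vertices, and a pseudo-edge graph $E$ of $K$, such that $K$ is not unfoldable with respect to $E$.
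\end{thm}

The interest of such examples comes from D\"urer's problem \cite{shephard,do}, which asks whether every convex polyhedron is unfoldable with respect to its true edges, and which remains open \cite{orourke26}. They show that a positive answer must use more about the edges than the three properties listed above.

The first example was announced by Tarasov \cite{tarasov}, and had more than $19{,}000$ vertices. Barvinok and Ghomi \cite{bg} brought this number down to $340$, which is the smallest we know of in the literature. They subdivide a triangle with $84$ interior vertices, verify the relevant angle conditions by computer, lift the vertices to a convex cap by a theorem of Pogorelov \cite{pogorelov}, and put four such caps on a tetrahedron.

We follow the same general plan. In Sections \ref{sec:lift} and \ref{sec:pseudo} we perturb a tetrahedron with subdivided facets into a convex polyhedron with a pseudo-edge graph. Section \ref{sec:mono} shows that an injective unfolding would force one of the subdivisions to have a monotone cut forest. In Section \ref{sec:gadget} we construct a subdivision which has none, and Section \ref{sec:proof} completes the proof. The monotonicity condition is Tarasov's. So are the ideas of concentrating the curvature at two vertices, and of using spirals to steer the cuts into a cycle. The use of four subdivided triangles is from \cite{bg}, and the underlying count goes back to Bern et al.\ \cite{bern}. We prove all of this again in the form we need.

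The main simplification is in the subdivision. In \cite{tarasov,bg} the two curved vertices have equal weights and lie at the centers of two interlocking spirals. Here one is much heavier than the other. The cut from the heavy vertex then follows a prescribed route up to a single fork, and the light vertex only decides which way it turns there. This separates the two spirals, and each of them shrinks to three vertices given by a formula. There are two further simplifications. The intermediate value theorem replaces Pogorelov's theorem, and Tarasov's condition is obtained from one sum over the edges of the cut, with no auxiliary cuts or comparison maps.

\section{Raising the Vertices of a Subdivided Tetrahedron}\label{sec:lift}

We identify $\R^2$ with $\C$. A \emph{convex subdivision} of a triangle is an edge-to-edge tiling by finitely many convex polygons, with all angles less than $\pi$, which has no vertices on the boundary of the triangle except its three corners. Fix an acute triangle $\Delta$, distinct interior points $p,q$ of $\Delta$, and a number $0<t<1$. A convex subdivision of $\Delta$ is \emph{weighted} if $p$ and $q$ are among its vertices. The \emph{weights} of its interior vertices are
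$$
\alpha(p):=t,\qquad \alpha(q):=1-t,\qquad \alpha(v):=0\quad\text{for } v\neq p,q.
$$

Since $\Delta$ is acute, there are $\xi,\eta,\zeta>0$ such that its squared side lengths are $4(\eta^2+\zeta^2)$, $4(\zeta^2+\xi^2)$, and $4(\xi^2+\eta^2)$. Let $K_0$ be the boundary of the tetrahedron with vertices $(\pm\xi,\pm\eta,\pm\zeta)$, where the number of minus signs is even. Identify one facet of $K_0$ with $\Delta$, and carry this identification to the other three facets by the half-turns about the coordinate axes. Choose a weighted subdivision of each facet (they need not be the same), and let $E_0$ be the resulting graph in $K_0$. Its vertices are the four \emph{corners} of $K_0$ and the \emph{interior vertices} of the subdivisions.

For a point $v$ of a finite set $V\subset\R^3$, the \emph{curvature} $\kappa(v)$ is the area of the set of unit vectors $\nu$ such that $\ip{\nu}{w-v}\leq0$ for all $w\in V$. It is positive exactly when $v$ is a vertex of the convex hull of $V$. If the hull is $3$-dimensional, then the total angle of its boundary at such a vertex is $2\pi-\kappa(v)$. By bounded convergence, $\kappa(v)$ varies continuously with the points of $V$ as long as they stay distinct.

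\begin{lem}\label{lem:lift}
For small $h>0$ there are a convex polyhedron $K_h$, a bijection $v\mapsto v_h$ from the vertices of $E_0$ to the vertices of $K_h$, and a number $\beta_h>0$, with the following properties. As $h\to0$, we have $v_h\to v$ for every vertex $v$, and $\kappa(v_h)/\beta_h\to\alpha(v)$ for every interior vertex $v$.
\end{lem}

\begin{proof}
For $0\leq s\leq1$, raise each copy of $p$ by $sh$, and each copy of $q$ by $(1-s)h$, along the outward normal of its facet. Let $Q$ be the convex hull of these eight points and the corners. By symmetry the copies of $p$ have a common curvature $\kappa_p(s)$, and those of $q$ have a common curvature $\kappa_q(s)$. The sum $\kappa_p+\kappa_q$ is positive, because $Q$ is larger than the tetrahedron. Also $\kappa_p(0)=\kappa_q(1)=0$. So we may fix $s$ with $\kappa_p/(\kappa_p+\kappa_q)=t$. Set $\beta_h:=\kappa_p+\kappa_q$.

Next raise each remaining interior vertex until it reaches $\partial Q$, which moves it by at most $h$. For small $h$ all our points are now distinct and lie on $\partial Q$, and each interior vertex $v$ has curvature exactly $\beta_h\alpha(v)$. Finally, project the points radially onto a strictly convex surface close to $\partial Q$. For instance one may use $\{f(x)+\epsilon|x|^2=1\}$, where $f$ is the gauge function of $Q$. Then every point becomes a vertex of the convex hull, whose boundary we call $K_h$. If $\epsilon>0$ is small enough, this last step moves each point by less than $h$, and changes each curvature by less than $h\beta_h$.
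\end{proof}

\section{The Induced Pseudo-Edge Graph}\label{sec:pseudo}

We use three classical facts. If two shortest paths in a convex polyhedron start at the same point and meet again at a point interior to both, then one contains the other \cite{alexandrov}. A disk in a convex polyhedron which is bounded by three shortest paths, and has no vertices in its interior, is isometric to a planar triangle \cite{alexandrov}. The cycles which bound the faces of a $3$-connected graph in the sphere do not depend on the embedding \cite{whitney}.

\begin{lem}\label{lem:pseudo}
For small $h$, one may join $v_h$ to $w_h$ by a shortest path for each edge $vw$ of $E_0$, so as to obtain a pseudo-edge graph $E_h$ of $K_h$ whose faces correspond to those of $E_0$. Each face of $E_h$ is isometric to a planar polygon which converges, up to congruence, to the corresponding face of $E_0$ as $h\to0$. Furthermore, $\beta_h\to0$.
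\end{lem}

\begin{proof}
Two faces of $E_0$ meet in a vertex, in an edge, or not at all. So the faces around a vertex $v$ form a disk, whose boundary is a cycle through all neighbors of $v$. A path through $v$ can be rerouted along this cycle in either direction, and therefore without running into any one further vertex which it had avoided. Hence $E_0$ is $3$-connected.

Triangulate the faces of $E_0$ by diagonals. For each edge $vw$ of the triangulation choose a shortest path from $v_h$ to $w_h$ in $K_h$. Its length tends to $|v-w|$. Indeed, $K_h$ is enclosed by $(1+\epsilon)K_0$, where $\epsilon\to0$ with $h$. Go radially from $v_h$ out to this surface, then along it, and then radially back to $w_h$. This can be done with length $|v-w|+o(1)$, and the nearest point projection to $K_h$ does not increase that length. It follows that our shortest path converges to the segment $vw$ in $\R^3$.

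Thus, for small $h$, disjoint edges give disjoint paths, and no path contains a third vertex. By the first fact above, paths with a common end point meet only there. So we have embedded the triangulation in $K_h$, and by the third fact it has the same faces as before. By the second fact these faces are isometric to planar triangles. Their side lengths converge, and hence so do their angles. Now delete the diagonals. The faces of the remaining graph $E_h$ converge to those of $E_0$, so their angles are eventually less than $\pi$. Lastly, the total angle at $q_h$ tends to $2\pi$. Since $\kappa(q_h)/\beta_h\to1-t>0$, we obtain $\beta_h\to0$.
\end{proof}

\section{Tarasov's Obstruction}\label{sec:mono}

A \emph{cut forest} of a weighted subdivision of $\Delta$ assigns to each interior vertex $v$ a neighbor $v^*$, its \emph{parent}, in such a way that each sequence $\Gamma_v:=(v,v^*,v^{**},\dots)$ ends at a corner. In particular no vertex occurs twice in $\Gamma_v$. We write $x\succeq v$, and call $x$ a \emph{descendant} of $v$, if $v\in\Gamma_x$. This includes the case $x=v$. The forest is \emph{monotone} if
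\begin{equation}\label{eq:mono}
\sum_{x\succeq v}\alpha(x)\ip{v-x}{v^*-v}\geq0
\end{equation}
for every interior vertex $v$. A weighted subdivision is \emph{non-monotone} if none of its cut forests is monotone. The next result is our version of \cite[Thm.~1]{tarasov} and \cite[Thm.~4.1]{bg}.

\begin{thm}\label{thm:obstruction}
If the subdivisions of all four facets of $K_0$ are non-monotone, then, for small $h$, $K_h$ is not unfoldable with respect to $E_h$.
\end{thm}

\begin{proof}
As there are finitely many spanning trees, it suffices to treat one spanning tree $T$ of $E_0$, which we also regard as a tree in $E_h$. Root $T$ at a corner. The other three corners have one parent each, so some facet contains none of these parents in its interior. Identify this facet with $\Delta$, and orient $K_0$ and $K_h$ accordingly. Then $T$ induces a cut forest of $\Delta$, and each interior vertex of $\Delta$ has the same descendants in this forest as in $T$.

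By assumption \eqref{eq:mono} fails at some vertex $v$. Fix a point $y$ in the interior of the edge $vv^*$, so close to $v$ that
\begin{equation}\label{eq:g}
\ip{g}{y-v}<0,\qquad\text{where}\qquad g:=\sum_{x\succeq v}\alpha(x)(y-x).
\end{equation}
Let $S$ be the tree formed by the segment $vy$ and the edges $xx^*$ with $x\succeq v$, $x\neq v$. Direct its edges toward $y$, and let $d_x\in\C$ be the vector of the edge which leaves $x$. There is a corresponding tree in $K_h$, in which $y$ is replaced by the point dividing the edge $v_hv^*_h$ in the same ratio.

Cutting $K_h$ along $T$ splits each edge of this tree into a left and a right bank. Let $L_x,R_x\in\C$ be the vectors of the two unfolded banks of the edge which leaves $x$, and let $y_L,y_R$ be the two images of $y$. We normalize the unfolding so that it preserves orientation and $L_v$ is a positive multiple of $d_v$. The banks form a polygonal path from $y_L$ to $y_R$, which goes backward along each left bank and forward along each right bank. So
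\begin{equation}\label{eq:gap}
y_R-y_L=\sum_{x\succeq v}(R_x-L_x).
\end{equation}
By Lemma \ref{lem:pseudo}, the side lengths and angles of this path converge to those of the walk around $S$ in $\Delta$. Hence $L_x\to d_x$ as $h\to0$. Moreover,
\begin{equation}\label{eq:rotation}
R_x=e^{-i\theta_x}L_x,\qquad\text{where}\qquad\theta_x:=\sum_{z\succeq x}\kappa(z_h).
\end{equation}
This follows by induction from the leaves. Turn counterclockwise around $x_h$ from the left bank of its outgoing edge to the right bank. The faces contribute a rotation by $2\pi-\kappa(x_h)$. The edge arriving from each child $z$ of $x$ is crossed from left to right, and contributes a rotation by $-\theta_z$.

Since $\beta_h\to0$, Lemma \ref{lem:lift} together with \eqref{eq:gap} and \eqref{eq:rotation} gives
$$
\frac{y_R-y_L}{\beta_h}\;\longrightarrow\;-i\sum_{x\succeq v}\,\sum_{z\succeq x}\alpha(z)\,d_x
=-i\sum_{z\succeq v}\alpha(z)(y-z)=-ig,
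$$
because the vectors $d_x$ along the path from $z$ to $y$ add up to $y-z$. By \eqref{eq:g} we have $\ip{-ig}{id_v}>0$. Thus, for small $h$, the point $y_R$ lies strictly to the left of the line containing the left bank of $vv^*$, and its distance from $y_L$ tends to $0$. By Lemma \ref{lem:pseudo}, the unfolded face to the left of $vv^*$ contains a half-disk of fixed radius centered at $y_L$ on that side. So $y_R$ lies in the interior of this face. Since $y_R$ is also the image of a point on the right bank, the unfolding is not injective.
\end{proof}

\section{A Non-monotone Subdivision with Thirteen Interior Vertices}\label{sec:gadget}

Here we prove:

\begin{thm}\label{thm:gadget}
One may choose $\Delta$, $p$, $q$, and $t$ so that, for every $m\geq13$, $\Delta$ has a non-monotone weighted subdivision with $m$ interior vertices.
\end{thm}

First we restate \eqref{eq:mono}. Say that a directed edge $vw$ \emph{points toward} a point $z$ if $\ip{w-v}{z-v}>0$. Given a cut forest, define the \emph{center} of an interior vertex of $\Gamma_p\cup\Gamma_q$ to be
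$$
p\ \text{ on }\Gamma_p\setminus\Gamma_q,\qquad q\ \text{ on }\Gamma_q\setminus\Gamma_p,\qquad o:=tp+(1-t)q\ \text{ on }\Gamma_p\cap\Gamma_q.
$$
Then \eqref{eq:mono} says that \emph{the edge $vv^*$ never points toward the center of $v$}.

\subsection{Funnels}
The following construction forces a path from an interior point of a triangle to a chosen corner. It is a short form of Tarasov's spiral; see also the radially monotone paths of O'Rourke \cite{orourke16}.

\begin{lem}\label{lem:funnel}
Let $r$ be an interior point of a triangle $w_0w_1w_3$ such that $\angle w_0rw_1$ is acute. Then the triangle has a convex subdivision with five interior vertices $r,x_1,x_2,x_3,w_2$, in which $w_1w_2w_3$ is a face and, with $x_4:=w_0$,
\begin{enumerate}
\item[(i)] the neighbors of $r$ are $x_1,x_2,x_3,x_4$;
\item[(ii)] for $k=1,2,3$, every edge leaving $x_k$ other than $x_kx_{k+1}$ points toward $r$.
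\end{enumerate}
\end{lem}

We call this subdivision a \emph{funnel} from $r$ to $w_0$; see Figure \ref{fig:funnel}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (w0) at (4,0); \coordinate (w1) at (0,5);
\coordinate (w2) at (-1.3,2.4); \coordinate (w3) at (-4,0);
\coordinate (r) at (1.2,1.8); \coordinate (x1) at (0.2,2.7);
\coordinate (x2) at (-0.3,1.8); \coordinate (x3) at (0,0.7);
\draw (w0)--(w1)--(w3)--cycle;
\draw (w1)--(w2)--(w3) (x1)--(w1) (x2)--(w2) (x3)--(w3);
\draw (r)--(x1) (r)--(x2) (r)--(x3) (r)--(w0);
\draw[very thick] (x1)--(x2)--(x3)--(w0);
\foreach \v in {w0,w1,w2,w3,r,x1,x2,x3} \fill (\v) circle (2pt);
\node[right] at (w0) {$w_0=x_4$}; \node[above] at (w1) {$w_1$};
\node[left] at (w3) {$w_3$}; \node at (-1.3,1.95) {$w_2$};
\node[above right] at (r) {$r$}; \node[above right] at (x1) {$x_1$};
\node[below left] at (x2) {$x_2$}; \node[below] at (x3) {$x_3$};
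\end{tikzpicture}
\caption{The faces of a funnel (not to scale).}\label{fig:funnel}
\end{figure}

\begin{proof}
After a congruence we may assume that $r=0$, that $w_0$ is a positive real number, and that $w_0,w_1,w_3$ are in counterclockwise order. Let $w_2$ be the incenter of $rw_1w_3$. Then the arguments $0=\psi_0<\psi_1<\psi_2<\psi_3$ of the points $w_k$ increase in steps less than $\pi/2$, and $\pi<\psi_3<3\pi/2$. For small $\epsilon>0$ set
$$
x_0:=r,\qquad x_k:=i\,\epsilon^{4-k}w_k\quad(k=1,2,3).
$$
The faces will be the triangles $w_1w_3w_2$ and $x_3w_3w_0$ together with
$$
r\,x_k\,x_{k+1}\qquad\text{and}\qquad x_{k-1}\,w_{k-1}\,w_k\,x_k\qquad(k=1,2,3).
$$
The first two triangles are positively oriented for small $\epsilon$. So are the other three, since $x_1,\dots,x_4$ have arguments $\psi_1+\pi/2$, $\psi_2+\pi/2$, $\psi_3+\pi/2$, $2\pi$. As $\epsilon\to0$, the sides of the $k$th quadrilateral tend in direction to
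$$
w_{k-1},\qquad w_k-w_{k-1},\qquad -w_k,\qquad -iw_k.
$$
Cyclically, each of these directions is a strict left turn from the preceding one. The last two turns are by $\pi/2$ and $\pi/2-(\psi_k-\psi_{k-1})$. So the quadrilaterals are convex and positively oriented. The oriented boundaries of the eight polygons add up to that of $w_0w_1w_3$. Hence, by winding numbers, they form a convex subdivision of this triangle.

Now (i) is clear. For (ii), a neighbor $z\neq x_{k+1}$ of $x_k$ is one of $r$, $w_k$, $x_{k-1}$. In each case $\ip{z}{x_k}<|x_k|^2$, which means that $x_kz$ points toward $r$.
\end{proof}

\subsection{The subdivision}
For small $\delta>0$, let $t:=2\delta$ and
\begin{align*}
A&:=(-20,20), & B&:=(10,-16), & C&:=(20,6), & p&:=(1,11),\\
a&:=(-3,6), & b&:=(2,1), & c&:=(\delta,\,6-\delta^2), & q&:=(0,0).
\end{align*}
The triangle $\Delta:=ABC$ is acute, since its squared side lengths are $584$, $1796$, and $2196$. It is tiled by the triangle $abc$ and three convex quadrilaterals, as in Figure \ref{fig:gadget}. Indeed, up to terms of higher order in $\delta$, the determinants of consecutive sides at the successive vertices of these polygons are
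$$
\begin{array}{llll}
abc: & 15,\ 15,\ 15; \qquad & ABba: & 192,\ 222,\ 45,\ 15;\\
BCcb: & 346,\ 440,\ 100,\ 6; \qquad & CAac: & 280,\ 322,\ 42,\ 23\delta^2.
\end{array}
$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.26]
\coordinate (A) at (-20,20); \coordinate (B) at (10,-16);
\coordinate (C) at (20,6); \coordinate (a) at (-3,6);
\coordinate (b) at (2,1); \coordinate (c) at (0,6);
\coordinate (p) at (1,11); \coordinate (q) at (0,0);
\fill[black!10] (a)--(A)--(C)--cycle;
\fill[black!10] (b)--(B)--(A)--cycle;
\draw (A)--(B)--(C)--cycle (a)--(A) (b)--(B) (c)--(C);
\draw[very thick] (a)--(b)--(c)--cycle;
\draw[dashed] (A)--(b);
\draw[->,thick,dotted,shorten >=3pt] (p)--(a);
\draw[->,thick,dotted,shorten >=3pt] (q)--(b);
\foreach \v in {A,B,C,a,b,c,p,q} \fill (\v) circle (0.25);
\node[left] at (A) {$A$}; \node[below] at (B) {$B$};
\node[right] at (C) {$C$}; \node at (-3.1,7.3) {$a$};
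\node[right] at (b) {$b$}; \node[above right] at (c) {$c$};
\node[below right] at (p) {$p$}; \node[left] at (q) {$q$};
\end{tikzpicture}
\caption{The two shaded triangles are filled with funnels, from $p$ to $a$ and from $q$ to $b$. The point $c$ lies slightly below the segment $aC$.}\label{fig:gadget}
\end{figure}

The point $p$ lies inside $aAC$ and the point $q$ lies inside $bBA$, because
$$
322\,p=66\,a+115\,A+141\,C,\qquad 37\,q=20\,b+10\,B+7A.
$$
Further, $\ip{a-p}{A-p}=39$ and $\ip{b-q}{B-q}=4$ are positive. So Lemma \ref{lem:funnel} gives a funnel from $p$ to $a$ with $(w_0,w_1,w_3)=(a,A,C)$, and a funnel from $q$ to $b$ with $(w_0,w_1,w_3)=(b,B,A)$. These funnels do not depend on $\delta$. Insert them, and erase the diagonals $aC$ and $bA$. The two merged faces are convex, since their angles at the ends of an erased diagonal are at most those of the surrounding quadrilateral. We obtain a weighted subdivision of $\Delta$ with $3+5+5=13$ interior vertices. To get any larger number, split the face $w_1w_2w_3$ of one funnel into three triangles, and repeat this inside that face as often as needed. No edge is added at $p,q,a,b,c$ or at any of $x_1,x_2,x_3$.

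Since $o=2\delta p$, we have
\begin{align}
\ip{A-a}{p-a}&=2, & \ip{c-a}{p-a}&=12+O(\delta),\label{eq:a}\\
\ip{B-b}{q-b}&=1, & \ip{a-b}{q-b}&=5,\label{eq:b}\\
\ip{a-c}{q-c}&=3\delta+O(\delta^2), & \ip{C-c}{o-c}&=20\delta+O(\delta^2).\label{eq:c}
\end{align}
All edges leaving $a$, except $ab$, lie in the convex angle spanned by $aA$ and $ac$. So they point toward $p$, by \eqref{eq:a}. In the same way, by \eqref{eq:b}, all edges leaving $b$, except $bc$, point toward $q$. These edges at $b$, and the edges in (ii) for the funnel from $q$, are independent of $\delta$, whereas $o\to q$ as $\delta\to0$. Thus we may fix $\delta$ so small that they all point toward $o$ as well, and that the six numbers above are positive.

\subsection{Proof of Theorem \ref{thm:gadget}}
Suppose that our subdivision has a monotone cut forest. Every interior vertex of $\Gamma_q$ has center $q$ or $o$. So $\Gamma_q$ runs along the vertices $x_k$ of its funnel to $b$, and then to $c$. Call this initial part $\Gamma$, and note that it contains neither $a$ nor any interior vertex of the funnel from $p$. Likewise, for as long as it has not met $\Gamma_q$, the path $\Gamma_p$ runs along the vertices $x_k$ of its own funnel to $a$, and then to $b$. The neighbors of $c$ are $a$, $b$, $C$, and $c^*\neq b$ since $b^*=c$. There are two cases.

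If $c\notin\Gamma_p$, then $c$ has center $q$, and $c^*=C$ by \eqref{eq:c}. So all interior vertices of $\Gamma_q$ belong to $\Gamma$. None of them lies on $\Gamma_p$, for otherwise $\Gamma_p$ would follow $\Gamma$ to $c$. But then $\Gamma_p$ runs to $b\in\Gamma$, which is a contradiction.

If $c\in\Gamma_p$, then $c$ has center $o$, and $c^*=a$ by \eqref{eq:c}. The first vertex of $\Gamma_p$ which lies on $\Gamma_q$ belongs to $\Gamma$, so $\Gamma_p$ has already passed through $a$ when it gets there. Thus $\Gamma_p$ visits $a$ both before and after $c$, which is again a contradiction.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n\geq56$, and take $\Delta$, $p$, $q$, $t$ from Theorem \ref{thm:gadget}. Give three facets of $K_0$ non-monotone subdivisions with $13$ interior vertices, and give the fourth one with $n-43\geq13$ interior vertices. Then $E_0$ has $4+39+(n-43)=n$ vertices. For small $h$, the convex polyhedron $K:=K_h$ has exactly $n$ vertices by Lemma \ref{lem:lift}, and $E:=E_h$ is a pseudo-edge graph of $K$ by Lemma \ref{lem:pseudo}. By Theorem \ref{thm:obstruction}, $K$ is not unfoldable with respect to $E$.\qed

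\begin{note}
The proof shows that in every unfolding two faces which are adjacent across a cut have overlapping interiors. So the theorem still holds if unfoldings are allowed to touch themselves along the boundary. The construction gives no control over the true edges of $K$, and so it does not decide D\"urer's problem.
\end{note}

\end{document}
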